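\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PUD}{{\rm PU}(2,1)}
\newcommand{\HC}{\mathbb{H}_{\mathbb{C}}^{2}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}{Definition}
\newenvironment{main}{\par\medskip\noindent{\bf Main Theorem}\ \itshape}{\par\medskip}

\title{Noncoherence of cusp fillings via second Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a nonuniform lattice in $\PUD$ with positive first Betti number. Py showed that filling the cusps of a deep enough finite index subgroup of $\Gamma$ produces a noncoherent group. We give a short proof, which exhibits a finitely generated normal subgroup with infinite second Betti number. Besides the cusp closing theorem of Hummel and Schroeder and a fibration criterion of Napier and Ramachandran, both already used by Py, it rests on the Wang sequence and on Liouville's theorem.
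\end{abstract}

\tableofcontents

\section{Introduction}

Coherence is the property, for a group, that all its finitely generated subgroups admit finite presentations. It holds for surface groups and for $3$-manifold groups~\cite{scott}, and fails for the product of two free groups of rank $2$~\cite{grunewald}. Kapovich has conjectured that it fails for every lattice in a semisimple Lie group, apart from groups locally isomorphic to ${\rm SL}_{2}(\R)$ or ${\rm SL}_{2}(\C)$, and has confirmed this for cocompact lattices of $\PUD$ with infinite abelianization~\cite{k13}. Py~\cite{py} obtained a parallel result for certain quotients of nonuniform lattices. This note gives a simpler proof of Py's theorem. We need some terminology to state it.

Let $\Gamma<\PUD$ be a torsion-free nonuniform lattice. Its {\it parabolic subgroups} are the stabilizers in $\Gamma$ of the points of $\partial\HC$ which are fixed by a parabolic element of $\Gamma$. The stabilizer of such a point in $\PUD$ has a unipotent radical $N$, which is a copy of the $3$-dimensional Heisenberg group.

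\begin{defi}
Following~\cite{py}, we say that $\Gamma$ has {\rm nice cusps} when every parabolic subgroup lies in the corresponding group $N$ (it is then a lattice in $N$). The {\rm filling} $\overline{\Gamma}$ is the largest quotient of $\Gamma$ in which the centers of the parabolic subgroups become trivial.
\end{defi}

Having nice cusps passes to subgroups of finite index. Here is the theorem of~\cite{py}, with a slightly more precise conclusion.

\begin{main}
Suppose that the torsion-free nonuniform lattice $\Gamma<\PUD$ has nice cusps and satisfies $b_{1}(\Gamma)>0$. One can find a finite set $\mathscr{F}$ of parabolic elements of $\Gamma$ with the following property. Whenever $\Gamma_{1}\triangleleft\Gamma$ has finite index and is disjoint from $\mathscr{F}$, the filling $\overline{\Gamma_{1}}$ has a finitely generated normal subgroup $K$ with $\dim H_{2}(K,\Q)=\infty$. In particular $\overline{\Gamma_{1}}$ is not coherent.
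\end{main}

All known proofs view $\overline{\Gamma_{1}}$ as the fundamental group of an aspherical K\"ahler surface $X$, and find finitely generated subgroups by means of the fibration theorem of Napier--Ramachandran and Delzant~\cite{nr,d}. The work lies in showing that one of these subgroups is not finitely presented. For this, Py uses Hillman's theorem on normal subgroups of Poincar\'e duality groups, the classification of such groups in dimension $2$, the topological recognition of Kodaira fibrations, the flat torus theorem, the structure of Abelian subgroups of mapping class groups, the projectivity of $X$ and Poincar\'e's reducibility theorem. Friedl and Vidussi~\cite[\S 3]{fv} later proved a general noncoherence theorem for aspherical K\"ahler surfaces. It gives a shorter route to Py's result, once one checks that no finite cover of $X$ is a Kodaira fibration, but it still depends on Hillman's theorems~\cite{hillman} and on the recognition of Kodaira fibrations.

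We use none of the results in this list. The fibration theorem provides an infinite cover $Y\to X$ with finitely generated fundamental group, of one of two kinds, and in both cases a few lines show that $b_{2}(Y)=\infty$. If the cover is cyclic, the reason is that $\chi(X)>0$. Otherwise $Y$ maps properly to the unit disc, and an elliptic curve at infinity lifts to infinitely many disjoint compact curves of nonzero self-intersection.

The idea of using the Euler characteristic in the cyclic case is due to Friedl and Vidussi, who quote~\cite{hillman} at this point. The elementary argument we give is a classical one, going back to Milnor~\cite{milnor} and L\"uck~\cite{luck}. The second case is closest to Kapovich's study of pencils with singular fibers~\cite{k98}, and to~\cite{dps,np}, where infinite Betti numbers are obtained for pencils with isolated critical points. What we add is the use of the intersection form, which makes any analysis of the singular fibers unnecessary.

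Section~\ref{cusps} collects the properties of $X$ that we need, Section~\ref{covers} constructs $Y$, and Section~\ref{proof} proves the theorem. Section~\ref{sublevel} can be skipped: it contains a direct proof of the fibration theorem for surfaces, so that the reader need not take it on trust.

Homology has rational coefficients throughout, manifolds and covering spaces are connected, and $\D$ is the unit disc of $\C$.

\section{The compactified surface, after Hummel and Schroeder}\label{cusps}

Let $\Gamma<\PUD$ be a torsion-free nonuniform lattice with nice cusps. Each cusp of $\HC/\Gamma$ is a punctured disc bundle over an elliptic curve. Its cross-section is the nilmanifold $P\backslash N$, where $P$ is the associated parabolic subgroup, and a loop around the puncture generates the center of $P$. Adding the zero sections of these bundles gives the toroidal compactification $X_{\Gamma}$. This is a closed complex surface, and $\pi_{1}(X_{\Gamma})\simeq\overline{\Gamma}$ by van Kampen's theorem. For this construction and for the next statement, see~\cite[\S 3 and Theorem~7]{hs}.

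\begin{theorem}[Hummel--Schroeder]\label{thm:hs}
For every such lattice $\Gamma$, the surface $X_{\Gamma}$ is K\"ahler. Moreover there is a finite set $\mathscr{F}\subset\Gamma$ of parabolic elements such that $X_{\Gamma_{1}}$ has a Riemannian metric of nonpositive sectional curvature for every finite index normal subgroup $\Gamma_{1}\triangleleft\Gamma$ disjoint from $\mathscr{F}$.
\end{theorem}

We use this metric only to know that $X_{\Gamma_{1}}$ is aspherical. We also need three well-known facts.

\begin{prop}\label{facts}
One has $b_{1}(X_{\Gamma})=b_{1}(\Gamma)$ and $\chi(X_{\Gamma})>0$, and each of the added elliptic curves $E$ satisfies $E\cdot E\neq 0$.
\end{prop}
{\it Proof.} If $P$ is a lattice in $N$, then $[P,P]$ has finite index in the infinite cyclic center of $P$. Hence every homomorphism $\Gamma\to\R$ factors through $\overline{\Gamma}$, which is the first claim.

Tori and nilmanifolds have zero Euler characteristic, so $\chi(X_{\Gamma})=\chi(\HC/\Gamma)$. By the Gauss--Bonnet formula in finite volume, this is a positive multiple of the volume of $\HC/\Gamma$; see for instance~\cite{hp}. (Truncate the cusps along horospheres. The integrand is the same positive constant as for $\mathbb{P}^{2}(\C)$, and the boundary term is proportional to the volume of the boundary, which tends to $0$.)

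Finally, $E\cdot E$ is the degree of the normal bundle of $E$. If it were zero, the associated circle bundle $P\backslash N$ would be a $3$-torus, whereas $P$ is not Abelian.\hfill $\Box$

\section{Covers with finitely generated fundamental group}\label{covers}

An {\it irrational pencil} on a closed complex manifold $X$ is a holomorphic surjection $p:X\to\Sigma$ with connected fibers onto a closed Riemann surface of positive genus. The following criterion comes from~\cite{nr}; it is also a special case of~\cite[Th\'eor\`eme~1.1 and Corollaire~1.3]{d}.

\begin{theorem}[Napier--Ramachandran]\label{thm:nr}
If a closed K\"ahler surface $X$ has no irrational pencil, then every surjective homomorphism $\pi_{1}(X)\to\Z$ has finitely generated kernel.
\end{theorem}

Given a pencil $p:X\to\Sigma$, make $\Sigma$ into an orbifold by assigning to each point $s$ the greatest common divisor $m_{s}$ of the multiplicities of the components of $p^{-1}(s)$. In a local coordinate centered at $s$, the map $p$ is locally an $m_{s}$-th power, so it is a holomorphic map of orbifolds. If $S$ is a smooth fiber, there is a standard exact sequence
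\begin{equation}\label{orb}
\pi_{1}(S)\longrightarrow\pi_{1}(X)\longrightarrow\pi_{1}^{orb}(\Sigma)\longrightarrow 1,
\end{equation}
for which we refer to~\cite[Lemma~3]{cko} or~\cite[\S 4]{catanese}.

\begin{prop}\label{cover}
A closed K\"ahler surface $X$ with $b_{1}(X)>0$ has an infinite Galois cover $Y\to X$ such that $\pi_{1}(Y)$ is finitely generated and one of the following holds:
\begin{enumerate}
\item the Galois group is $\Z$;
\item there is a proper holomorphic map $Y\to\D$.
\end{enumerate}
\end{prop}
{\it Proof.} If $X$ has no irrational pencil, Theorem~\ref{thm:nr} puts us in the first case. Otherwise let $p:X\to\Sigma$ be one, and let $Q=\pi_{1}^{orb}(\Sigma)$. By~\eqref{orb}, the kernel $K$ of $\pi_{1}(X)\to Q$ is finitely generated.

If $\Sigma$ has genus $1$ and all the $m_{s}$ equal $1$, then $Q\simeq\Z^{2}$. Composing with a projection onto $\Z$, we get a surjection $\pi_{1}(X)\to\Z$ whose kernel contains $K$ with cyclic quotient. This is again the first case.

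In all remaining cases the orbifold $\Sigma$ has negative Euler characteristic, so that $\Sigma=\D/Q$ with $Q$ a cocompact Fuchsian group. Let $Y$ be the cover with $\pi_{1}(Y)=K$. Then $p$ lifts to a $Q$-equivariant holomorphic map $Y\to\D$. This map is proper, because $Q$ acts cocompactly on $Y$ and properly on $\D$.\hfill $\Box$

\section{Wang's sequence and Liouville's theorem}\label{proof}

We treat the two kinds of covers in turn.

\begin{prop}\label{wang}
Let $X$ be a closed $4$-manifold with $\chi(X)>0$, and let $Y\to X$ be an infinite cyclic cover with $b_{1}(Y)<\infty$. Then $b_{2}(Y)=\infty$.
\end{prop}
{\it Proof.} Let $T$ generate the Galois group and let $X_{n}=Y/\langle T^{n}\rangle$, an $n$-sheeted cover of $X$. The Wang exact sequence of $Y\to X_{n}$ contains the segment $H_{2}(Y)\to H_{2}(X_{n})\to H_{1}(Y)$. Therefore
$$n\,\chi(X)=\chi(X_{n})\le 2+b_{2}(X_{n})\le 2+b_{1}(Y)+b_{2}(Y)$$
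for every $n\ge 1$, and the left-hand side is unbounded.\hfill $\Box$

\begin{prop}\label{liouville}
Let $X$ be a closed complex surface containing a smooth elliptic curve $E$ with $E\cdot E\neq 0$. If an infinite cover $Y\to X$ admits a proper holomorphic map $h:Y\to\D$, then $b_{2}(Y)=\infty$.
\end{prop}
{\it Proof.} Let $(E_{j})$ be the connected components of the preimage of $E$ in $Y$. Each $E_{j}$ is covered by $\C$, so $h$ is constant on it by Liouville's theorem. Being closed in a fiber of $h$, the curve $E_{j}$ is compact, and it covers $E$ with some finite degree $d_{j}$. As $Y\to X$ has infinite degree, there are infinitely many $E_{j}$. They are pairwise disjoint, and the normal bundle of $E_{j}$ is the pull-back of that of $E$. So the intersection form of the oriented $4$-manifold $Y$ satisfies
$$E_{i}\cdot E_{j}=0\quad (i\neq j),\qquad E_{j}\cdot E_{j}=d_{j}\,(E\cdot E)\neq 0.$$
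The classes $[E_{j}]\in H_{2}(Y)$ are thus linearly independent.\hfill $\Box$

\medskip

\noindent{\it Proof of the Main Theorem.} Take the set $\mathscr{F}$ of Theorem~\ref{thm:hs}. Let $\Gamma_{1}\triangleleft\Gamma$ have finite index and be disjoint from $\mathscr{F}$. Then $X=X_{\Gamma_{1}}$ is a closed aspherical K\"ahler surface with fundamental group $\overline{\Gamma_{1}}$. By Proposition~\ref{facts}, it satisfies $b_{1}(X)=b_{1}(\Gamma_{1})\ge b_{1}(\Gamma)>0$ and $\chi(X)>0$, and it contains a smooth elliptic curve of nonzero self-intersection.

Let $Y$ be given by Proposition~\ref{cover}, so that $K=\pi_{1}(Y)$ is a finitely generated normal subgroup of $\overline{\Gamma_{1}}$. Proposition~\ref{wang} in the first case, and Proposition~\ref{liouville} in the second, give $b_{2}(Y)=\infty$. Since $Y$ is aspherical, $H_{2}(K,\Q)=H_{2}(Y)$ is infinite dimensional. A finitely presented group has a classifying space with finite $2$-skeleton, so $K$ is not finitely presented.\hfill $\Box$

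\medskip

Let us point out that the lattice disappeared after the first paragraph of this proof. The conclusion holds for the fundamental group of any closed aspherical K\"ahler surface with $b_{1}>0$ and $\chi>0$ which contains a smooth elliptic curve of nonzero self-intersection.

\section{Sublevel sets, after Simpson and Delzant}\label{sublevel}

The proof of the Main Theorem is complete. For readers who prefer not to quote Theorem~\ref{thm:nr}, we now prove it. No novelty is claimed here: the approach is that of Simpson~\cite{simpson} and of the second argument in~\cite[\S 2]{d}, and the use of a local section to connect the fibers is familiar from Nori~\cite{nori}.

Let $X$ be a closed K\"ahler surface without irrational pencils, and let $Y\to X$ be the cover defined by a surjection $\phi:\pi_{1}(X)\to\Z$. By Hodge theory, $\phi$ is the class of ${\rm Re}\,\alpha$ for a closed holomorphic $1$-form $\alpha$. On $Y$ we have ${\rm Re}\,\alpha=df$ with $f:Y\to\R$ proper. The critical set of $f$ is the zero set of $\alpha$, an analytic set on which $f$ is locally constant. Its connected components are therefore compact, and each level of $f$ contains finitely many of them. Functions and their lifts to covers are denoted by the same letter.

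\begin{prop}\label{local}
Let $Z$ be one of these components and let $c=f(Z)$. Then $Z$ has arbitrarily small connected open neighborhoods $U$ such that, in every connected cover $V$ of $U$, the sets $\{f<c\}$ and $\{f>c\}$ are nonempty and connected.
\end{prop}
{\it Proof.} The local primitives of $\alpha$ which vanish on $Z$ glue to a holomorphic function $F$ near $Z$, with $f=c+{\rm Re}\,F$.

We first show that $Z$ is not open in $F^{-1}(0)$. If it were, $F$ would have no zero on the boundary of a small compact neighborhood of $Z$. The fibers of $F$ over small nonzero values would then be smooth compact curves filling an open set, and $\alpha$ vanishes on each of them. View $\alpha$ as an invariant form on the Albanese torus $A$ of $X$, and let $B\subset A$ be the largest complex subtorus on which it vanishes. The Jacobian of any component of one of our curves is mapped into $B$, so that component is contracted in $A/B$. Hence $X\to A/B$ has rank at most $1$ on an open set, and so everywhere. This map is not constant, since $\alpha$ is pulled back from $A/B$. Its Stein factorization is an irrational pencil, a contradiction.

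By Sard's theorem, $Z$ has arbitrarily small compact neighborhoods $L$ which contain no other zero of $\alpha$ and whose boundary is smooth and transverse to $F^{-1}(0)$. If $\Delta\subset\C$ is a small disc centered at $0$, Ehresmann's theorem shows that $F|_{{\rm Int}(L)}$ is a fibration over $\Delta^{*}=\Delta\setminus\{0\}$. Let $U$ be the component of ${\rm Int}(L)\cap F^{-1}(\Delta)$ containing $Z$, and let $V$ be a connected cover of $U$. Then $V^{*}=V\setminus F^{-1}(0)$ is connected, and $F:V^{*}\to\Delta^{*}$ is a fibration. By the previous paragraph, $V$ contains a point where $F=0$ and $dF\neq 0$. A local section of $F$ through this point shows that $\pi_{1}(V^{*})\to\pi_{1}(\Delta^{*})$ is onto. So the fibers are connected, and so are the preimages of the two half-discs $\{{\rm Re}\,z<0\}$ and $\{{\rm Re}\,z>0\}$ of $\Delta$.\hfill $\Box$

\medskip

\noindent{\it Proof of Theorem~\ref{thm:nr}.} We claim that the subsets $W_{t}=\{f<t\}$ of the universal cover $\widetilde{X}$ are connected. Given $x,y\in W_{t}$, let $c$ be the infimum of the numbers $s\ge t$ such that $x$ and $y$ can be joined in $W_{s}$. Choose disjoint neighborhoods as in Proposition~\ref{local} for the critical components at level $c$, if there are any. Let $U\subset Y$ be their union and $\widetilde{U}$ its preimage in $\widetilde{X}$. Let $\psi$ be the time-one map of the flow of $-\nabla f$, for a metric lifted from $X$. As $\varepsilon\to 0$, the compact sets
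$$\{z\in Y:\ c\le f(\psi(z)),\ f(z)\le c+\varepsilon\}$$
decrease to the set of critical points at level $c$, so they eventually lie in $\psi^{-1}(U)$. For small $\varepsilon>0$ we thus have $\psi(W_{c+\varepsilon})\subset W_{c}\cup\widetilde{U}$.

Apply $\psi$ to a path from $x$ to $y$ in $W_{c+\varepsilon}$, and add the flow lines traced by its endpoints. This joins $x$ to $y$ in $W_{c}\cup\widetilde{U}$. Each component of $\widetilde{U}$ meets $W_{c}$ in a connected set, so $x$ and $y$ can be joined in $W_{c}$. If we had $c>t$, such a path would lie in $W_{s}$ for some $s\in[t,c)$, contrary to the definition of $c$. Hence $c=t$, which proves the claim.

The sets $\{f>t\}$ are connected for the same reason. Fix regular values $a<b$. Since $H_{1}(\widetilde{X})=0$, the Mayer--Vietoris sequence of $\widetilde{X}=\{f<b\}\cup\{f>a\}$ shows that $\{a<f<b\}$ is connected in $\widetilde{X}$. The fundamental group of its image in $Y$ therefore surjects onto $\pi_{1}(Y)=\ker\phi$. That image is the interior of a compact manifold with boundary, so $\ker\phi$ is finitely generated.\hfill $\Box$

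\end{document}
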